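\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\def\fS{\mathfrak S}
\def\ev{\mathrm{ev}}
\def\sfF{\mathsf F}
\def\la{\lambda}

\begin{document}
\title[Schur superalgebras and invariant theory]{Schur superalgebras and the fundamental theorems of invariant theory in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a superspace of dimension $m|n$ over a field of characteristic $p>100(m+n+2)^3$. We prove that, for every $r$, the group algebra of the symmetric group $\fS_r$ maps onto $\End_{\GL(V)}(V^{\otimes r})$, and that the kernel is generated by the idempotent of the $(m+1)\times(n+1)$ rectangle. The bound on $p$ does not depend on $r$. We deduce the double centralizer property, in all degrees, for quantum Schur superalgebras at roots of unity whose order is a power of such a prime.
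\end{abstract}
\maketitle

\section{Introduction}

Schur--Weyl duality asserts that the actions of $\GL(V)$ and $\fS_r$ on $V^{\otimes r}$ generate each other's centralizers. Its harder half is the surjectivity of
\begin{equation}\label{Phi}
\Phi_r:F\fS_r\longrightarrow\End_{\GL(V)}(V^{\otimes r}).
\end{equation}
This is the first fundamental theorem of invariant theory, and the second describes the kernel. For an ordinary vector space, De Concini and Procesi \cite{DP} proved both theorems over every field $F$. Du, Parshall and Scott \cite{DPS} established the duality between quantum Schur algebras and Hecke algebras at arbitrary parameters.

For a superspace of dimension $m|n$, the duality is due to Sergeev \cite{Se} and Berele and Regev \cite{BR} in characteristic zero, and to Mitsuhashi \cite{Mi} for a generic quantum parameter. Du and Rui \cite{DR} constructed the quantum Schur superalgebra over $\mathbb Z[v,v^{-1}]$, and proved its base change property and its double centralizer property over $\mathbb Q(v)$. Irreducible representations in characteristic $p$ and at roots of unity were classified in \cite{Do2,BK,DGW,DLZ}. The duality itself is more delicate. The map $\Phi_r$ is surjective when $r<p$, by semisimplicity, and also whenever it is injective; see \cite{Co}. Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} determined when it is injective and showed that it need not be surjective. To our knowledge, for general $m,n\ge1$, no positive characteristic was known in which $\Phi_r$ is surjective for all $r$.

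In this paper we prove both fundamental theorems for $\GL(m|n)$, in all degrees, for every prime $p>100(m+n+2)^3$. Thus $\Phi_r$ is surjective (Theorem~\ref{FFT}), its kernel is generated by a single idempotent (Theorem~\ref{SFT}), and the centralizer has the same dimension as in characteristic zero (Theorem~\ref{quantum}). Some lower bound on $p$ is necessary; see Remark~\ref{smallp}.

The proof is modelled on the theory of good filtrations \cite{Do1}, but it does not use a fixed Borel subgroup. We sort the entries of a weight by size, regardless of parity, and group them into intervals of length about $p/2$. The grouping determines a parabolic subgroup, from which we induce an irreducible module. These induced modules behave like the proper costandard modules of a stratified algebra \cite{Dl}. The endpoints of the intervals are allowed to move, and a counting argument bounds their total movement independently of $r$.

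The paper is arranged as follows. Section 2 collects facts on parabolic induction and polynomial modules. In \S3 we show that an irreducible module is induced when its highest weight has a suitable gap. This is used in \S4 to filter $V^{\otimes r}$ by induced modules, and in \S5 to prove that $V^{\otimes r}$ has no extensions by such modules. The two fundamental theorems are proved in \S\S6--7. In \S8 we pass to quantum Schur superalgebras by base change.

\smallskip
{\it The following notation is fixed for the whole paper.}

Let $m,n\ge0$ with $m+n\ge1$. Put $N=m+n+2$, and let $F$ be an algebraically closed field of characteristic $p>100N^3$. In \S\S2--6, $V$ denotes any superspace of total dimension at most $N$. It has a homogeneous basis indexed by a set $I$, and $\hat i\in\{0,1\}$ is the parity of $i\in I$. We write $G=\GL(V)$, and $G_\ev$ for its even subgroup. Modules are finite dimensional rational supermodules, and parity shifts are suppressed. The {\it entries} of a module are the coordinates $\mu_i$ of its weights $\mu\in\mathbb Z^I$. The {\it degree} of $\mu$ is $\sum_i\mu_i$.

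\section{Parabolic induction and polynomial modules}

We consider total orders on $I$ which induce fixed orders on the even indices and on the odd indices. Unless an order is specified, highest weights refer to the order in which the even indices come first. We use two known facts.

\smallskip
(H1) Let $L$ be an irreducible $G$-module with highest weight $\la$. Its highest weight $\nu$ for any other order satisfies $|\nu_i-\la_i|\le N$ for all $i$. All entries of $L$ lie in $[\min_i\la_i-N,\ \max_i\la_i+N]$. The first statement follows from odd reflections and the second from the PBW theorem; see \cite[\S\S3--4]{BK}.

\smallskip
(H2) Given an order on $I$ and a weight $\nu$, put
$$z_i(\nu)=(-1)^{\hat i}\nu_i+\hat i-\sum_{k<i}(-1)^{\hat k},\qquad
\chi_\nu(a)=\sum_{i:\ z_i(\nu)\equiv a}(-1)^{\hat i}\quad(a\in\mathbb Z/p\mathbb Z).$$
If $\nu,\nu'$ are the highest weights, for this order, of two composition factors of an indecomposable module, then $\chi_\nu=\chi_{\nu'}$. This is Kujawa's linkage principle \cite{Ku}. It is stated there for the differences $\chi_\nu(a-1)-\chi_\nu(a)$, and these determine $\chi_\nu$ because $\sum_a\chi_\nu(a)$ is independent of $\nu$. Note that $|z_i(\nu)-(-1)^{\hat i}\nu_i|\le N$.

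\smallskip
A decomposition $I=I_0\sqcup I_1\sqcup\cdots$ into {\it blocks}, possibly empty, gives $V=V_0\oplus V_1\oplus\cdots$. Let $P\subseteq G$ be the stabilizer of the flag $V_0\subseteq V_0\oplus V_1\subseteq\cdots$. The irreducible $P$-modules are the products $\cdots\boxtimes M_1\boxtimes M_0$ of irreducible $\GL(V_j)$-modules. We use Frobenius reciprocity, the tensor identity and induction in stages without comment.

Let $\Lambda_P$ be the exterior algebra on the dual of the odd part of $\operatorname{Lie}G/\operatorname{Lie}P$. Its weights are sums of distinct odd roots $\varepsilon_k-\varepsilon_i$, with $k$ in a block of smaller index than $i$. Their coordinates have absolute value at most $N$.

\begin{Lemma}\label{Kempf}
Let $M$ be a $P$-module.
\begin{enumerate}
\item All entries of $\Ind_P^GM$ lie between the least and the greatest entry of $M\otimes\Lambda_P$.
\item Suppose that the entries of $M$ in each nonempty block $I_j$ lie in an interval $J_j$ of length at most $0.7p$, and that $\min J_j\ge\max J_k+2N$ for $j>k$. Then $R^i\Ind_P^GM=0$ for $i>0$, so that
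$$\Ext^1_G(X,\Ind_P^GM)\cong\Ext^1_P(X,M)\quad\text{for all $G$-modules }X.$$
As a $G_\ev$-module, $\Ind_P^GM$ has a filtration with one factor $H^0(\mu)$ for each composition factor, of highest weight $\mu$, of the $P_\ev$-module $M\otimes\Lambda_P$. Its entries lie between the least and the greatest entry of $M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The sheaf on $G/P$ associated with $M$ has a $G_\ev$-equivariant filtration whose associated graded sheaf is the one on $G_\ev/P_\ev$ associated with $M\otimes\Lambda_P$; see \cite[\S2]{Br}, and \cite{MT} for the quotient. An irreducible $P_\ev$-module of highest weight $\mu$ induces to a submodule of $H^0(\mu)$. This proves (1).

In (2), every such $\mu$ is $G_\ev$-dominant, since tensoring with $\Lambda_P$ changes each entry by at most $N$. Within a block, the entries of $\mu$ differ by at most $0.7p+2N\le p-N$. So $\mu$ lies in the closed bottom alcove of the Levi subgroup, and the composition factor is the costandard module of the Levi subgroup. Kempf's theorem now gives the vanishing and the filtration; see \cite[II.4.5, II.5.6]{Ja}. The last assertion follows from (1), because $\Lambda_P$ does not raise entries in the highest nonempty block or lower entries in the lowest one.
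\end{proof}

Call a $G$-module {\it polynomial} if all its entries are nonnegative.

\begin{Lemma}\label{small}
A polynomial module of degree $d$ is a module for the Schur superalgebra $\End_{\fS_d}(V^{\otimes d})$. In particular, it is semisimple if $d<p$.
\end{Lemma}

\begin{proof}
The algebra $F[G]$ is obtained from $F[\Mat(V)]$ by inverting the determinants of the two even diagonal blocks. By \cite[\S5]{BK}, it suffices to show that each matrix coefficient $f$ of the module lies in $F[\Mat(V)]$.

Let $\delta_i(t)$ be the diagonal matrix with $t$ in position $i$ and $1$ elsewhere. The morphism
$$G\times\mathbb A^1\times G\longrightarrow\Mat(V),\qquad(g,t,g')\longmapsto g\,\delta_i(t)\,g',$$
has surjective differential everywhere, so it is smooth. The pull-back of $f$ is polynomial in $t$. Hence $f$ is regular on the image, an open set containing the generic point of the divisor on which the determinant of parity $\hat i$ vanishes. This holds for each $i$. Since $F[\Mat(V)]$ is free over the polynomial ring in the even coordinates, $f$ lies in it.
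\end{proof}

Consequently the theory in degrees $d<p$ is the same as in characteristic zero \cite{BR}. The map $\Phi_d$ is surjective. If $V$ has dimension $a|b$, the irreducible polynomial modules are the summands $S_\la V$ of $V^{\otimes d}$, where $\la\vdash d$ and $\la_{a+1}\le b$; we call such a $\la$ a {\it hook for} $V$. The Littlewood--Richardson and branching rules hold, and there are no extensions between polynomial modules of degree $d$.

The next lemma allows us to discard the non-polynomial part of the lowest block. Let $P$ be as above. Put $W=V_0$, $V'=V_1\oplus V_2\oplus\cdots$ and $H=\GL(W)$, and write $P=(P'\times H)\ltimes U$, where $P'\subseteq\GL(V')$ and $U=\Hom(V',W)$.

\begin{Lemma}\label{polpart}
Let $Q_H$ be a parabolic subgroup of $H$, possibly $H$ itself, and put $\tilde Q=(P'\times Q_H)\ltimes U$. Let $M'$ be a $P'$-module, and let $A$ be a $Q_H$-module such that $\Ext^1_{Q_H}(W^{\otimes d},A)=0$ for all $d$. Let $A^\circ$ be the largest polynomial submodule of $\Ind_{Q_H}^HA$. Then, for $X=V^{\otimes r}$, the natural map
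$$\Ext^i_P(X,M'\boxtimes A^\circ)\longrightarrow\Ext^i_{\tilde Q}(X,M'\boxtimes A)$$
is bijective for $i=0$ and surjective for $i=1$.
\end{Lemma}

\begin{proof}
As an $H$-module, $X$ is a direct sum of modules $W^{\otimes d}$. The case $i=0$ therefore follows from Frobenius reciprocity.

Let $E$ be an extension of $X$ by $M'\boxtimes A$ over $\tilde Q$. By hypothesis, it splits over $Q_H$. Let $\tilde E$ be the inverse image of $X\subseteq\Ind_{\tilde Q}^PX$ in $\Ind_{\tilde Q}^PE$. On restriction to $H$, the functor $\Ind_{\tilde Q}^P$ becomes $\Ind_{Q_H}^H$. Hence $\tilde E$ is an extension of $X$ by $M'\boxtimes\Ind_{Q_H}^HA$ which splits over $H$.

Let $E^\circ$ be the largest polynomial $H$-submodule of $\tilde E$. It is stable under $P'$, which commutes with $H$. It is stable under $U$, because the $H$-weights of the distribution algebra of $U$ have nonnegative entries. By the splitting, $E^\circ$ maps onto $X$, and the kernel is $M'\boxtimes A^\circ$. The evaluation map $E^\circ\to E$ shows that the class of $E^\circ$ is sent to that of $E$.
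\end{proof}

\section{Splitting an irreducible module at a gap}

The following result is a parabolic version of the irreducibility of typical Kac modules \cite{Ka}.

\begin{Prop}\label{split}
Let $L$ be an irreducible $G$-module with highest weight $\la$, whose entries lie in an interval $[l,h]$ of length at most $0.7p$. Let $b\in[l,h]$ be a real number such that
\begin{enumerate}
\item[(a)] $|\la_i-b|\ge8N$ for all $i$;
\item[(b)] one of the intervals $[b+l,\,2h]$ and $[2l,\,b+h]$ has distance greater than $2N$ from $p\mathbb Z$.
\end{enumerate}
Let $P$ be defined by $I_1=\{i\mid\la_i>b\}$ and $I_0=I\setminus I_1$. Then
$$L\cong\Ind_P^G(L_1\boxtimes L_0),$$
where $L_1,L_0$ are irreducible and all their entries are entries of $L$. The entries of $L_1$ are at least $b+6N$, and those of $L_0$ are at most $b-6N$.
\end{Prop}

\begin{proof}
Order $I$ so that $I_1$ precedes $I_0$ and the even indices come first in each block. Let $\nu$ be the highest weight of $L$ for this order, and put $d=\sum_{i\in I_1}\nu_i$. We call $\sum_{i\in I_1}\mu_i$ the $I_1$-degree of a weight $\mu$.

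The part of $L$ of $I_1$-degree $d$ is a $P$-quotient of $L$, generated over the Levi subgroup by the highest weight vector. So $L$ has an irreducible $P$-quotient $L_1\boxtimes L_0$ of highest weight $\nu$. The bounds on its entries follow from (a) and two applications of (H1). Frobenius reciprocity embeds $L$ in $Y=\Ind_P^G(L_1\boxtimes L_0)$.

We apply Lemma~\ref{Kempf}(2) to $Y$. All entries of $Y$ lie in $[l,h]$, so the modules $H^0(\mu)$ in its filtration are irreducible. Their highest weights satisfy
\begin{equation}\label{sides}
\mu_i\ge b+5N\quad(i\in I_1),\qquad\mu_i\le b-5N\quad(i\in I_0).
\end{equation}
The filtration also shows that the $I_1$-degrees of $Y$ are at most $d$, and that the part of $I_1$-degree $d$ has the character of $L_1\boxtimes L_0$. Hence all $I_1$-degrees of $Y/L$ are less than $d$. Every nonzero submodule of $Y$ maps onto $L_1\boxtimes L_0$, and therefore meets $L$. Thus $Y$ is indecomposable.

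Suppose that $Y/L$ has a composition factor, with highest weight $\nu'$ for our order. Then $\nu'$ satisfies \eqref{sides}, and $\chi_{\nu'}=\chi_\nu$ by (H2). Assume that (b) holds for the first interval, and let $i\in I_1$. If $k$ has the opposite parity, then $z_i(\nu)-z_k(\nu)$ is within $2N$ of $\pm(\nu_i+\nu_k)$, and $\nu_i+\nu_k\in[b+l,2h]$. Hence $z_i(\nu)\not\equiv z_k(\nu)\pmod p$. It follows that some index $i'$ of the same parity as $i$ satisfies $z_{i'}(\nu')\equiv z_i(\nu)$. These two integers differ by at most $h-l+2N<p$, so they are equal. Then $|\nu'_{i'}-\nu_i|\le2N$, and \eqref{sides} forces $i'\in I_1$.

By dominance, the $z_i(\nu)$ with $i\in I_1$ of a given parity are distinct. So $i\mapsto i'$ is a parity preserving permutation of $I_1$. Summing $(-1)^{\hat i}z_i$ over $I_1$, we find that $\nu'$ has $I_1$-degree $d$, a contradiction. If (b) holds for the second interval, the same argument shows that $\nu$ and $\nu'$ have the same sum over $I_0$. As their degrees are equal, we reach the same contradiction. Hence $Y=L$.
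\end{proof}

\begin{example}
For $\GL(1|1)$, the irreducible module of highest weight $(x|y)$ is one dimensional if $p$ divides $x+y$, and is a two dimensional induced module otherwise. When $x$ and $y$ are close, the first case occurs only near a multiple of $p/2$. This explains the spacing used below.
\end{example}

\section{Cuts and a filtration of the tensor superspace}

Put $c_j=jp/2$ and $B=16N$. Since $N\ge3$ and $p>100N^3$, we have
\begin{equation}\label{size}
B(3N+2)\le p/5,\qquad NB(3N+2)+1<p.
\end{equation}

\begin{Defn}
A {\it cut datum} consists of a decomposition $I=I_0\sqcup I_1\sqcup\cdots$ and real numbers $0=b_0<b_1<b_2<\cdots$ with $b_{j+1}-b_j\le0.7p$. The $b_j$ with $j\ge1$ are its {\it cuts}. Let $P$ be the associated parabolic subgroup.

A $P$-module has {\it margin $g$ at $b_j$} if its entries in $I_j,I_{j+1},\ldots$ are at least $b_j+g$, and its entries in $I_0,\ldots,I_{j-1}$ lie in $[0,b_j-g]$. It has {\it margin $g$} if this holds at every cut.

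The datum is of the {\it first kind} if, for all $j\ge1$,
$$b_j=c_j-B(1+t_j),\qquad0\le t_j\le|I_j|+|I_{j+1}|+\cdots,$$
and of the {\it second kind} if, for all $j\ge1$,
$$b_j=c_{j-1}+Bs_j,\qquad N+2\le s_j\le2N+2+|I_0|+\cdots+|I_{j-1}|.$$
Here $t_j$ and $s_j$ are integers.
\end{Defn}

By \eqref{size}, the inequalities required of a cut datum are automatic for both kinds. Margins pass to subquotients. Lemma~\ref{Kempf}(2) applies to every module of margin $N$, so $\Ind_P^G$ is exact on such modules.

\begin{Lemma}\label{move}
Let $M=\cdots\boxtimes M_1\boxtimes M_0$ be irreducible of margin $N$, and let $j\ge1$. Suppose that either
\begin{enumerate}
\item $b_{j-1}+B\le b\le b_j-B$ and $L=M_{j-1}$, or
\item $b_j+B\le b\le b_{j+1}-B$ and $L=M_j$,
\end{enumerate}
and that $L$ and $b$ satisfy the hypotheses of Proposition~\ref{split}. Replace $b_j$ by $b$. In case {\rm(1)}, transfer from $I_{j-1}$ to $I_j$ the indices at which the highest weight of $L$ exceeds $b$. In case {\rm(2)}, transfer from $I_j$ to $I_{j-1}$ those at which it is less than $b$. Let $\bar P$ be the new parabolic subgroup. Then
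$$\Ind_P^GM\cong\Ind_{\bar P}^G\bar M$$
for a $\bar P$-module $\bar M$ which has margin $6N$ at $b$ and retains the margins of $M$ at the other cuts.
\end{Lemma}

\begin{proof}
Write $L=\Ind(L_1\boxtimes L_0)$ as in Proposition~\ref{split}. In case (1), replace $M_j\boxtimes M_{j-1}$ by $\Ind(M_j\boxtimes L_1)\boxtimes L_0$. In case (2), replace it by $L_1\boxtimes\Ind(L_0\boxtimes M_{j-1})$. The isomorphism is induction in stages. Lemma~\ref{Kempf}(2) applies to the inner induction. It shows that the entries of the merged block lie between the least and the greatest entry of its two constituents, which gives the margins.
\end{proof}

We say that $b$ is {\it free} for $L$ if condition (a) of Proposition~\ref{split} holds. As $B=16N$, a coordinate of the highest weight can prevent at most one term of an arithmetic progression of difference $B$ from being free.

\begin{Prop}\label{filt}
For every $r\ge0$, the $G$-module $V^{\otimes r}$ has a filtration with factors $\Ind_P^GM$, where each $M$ is irreducible of margin $6N$ for some cut datum of the second kind.
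\end{Prop}

\begin{proof}
We begin with an observation. Suppose that $b_{j-1}$ and $b_j$ are cuts of a datum of the first kind, or that $j=1$ and $b_1$ is such a cut. For $M$ of margin $N$, the entries of $M_{j-1}$ lie in $[l,h]=[c_{j-1}-B(N+1),\ c_j-B]$. Therefore
\begin{equation}\label{typ}
[b+l,\,2h]\subseteq[(j-1)p+B,\ jp-2B]\qquad\text{if }b\ge c_{j-1}+B(N+2).
\end{equation}
So Lemma~\ref{move}(1) applies to every free $b$ with $c_{j-1}+B(N+2)\le b\le b_j-B$.

\smallskip
{\it Step 1.} We show by induction on $r$ that $V^{\otimes r}$ has a filtration with factors $\Ind_P^GM$, where $M$ is irreducible of margin $N+1$ for a datum of the first kind. For $r=0$, take $I_0=I$, all $t_j=0$, and $M$ trivial.

For the induction step, we have $(\Ind_P^GM)\otimes V\cong\Ind_P^G(M\otimes V)$, and $M\otimes V$ has margin $N$. So it suffices to treat $\Ind_P^G\tilde M$ for a composition factor $\tilde M$ of $M\otimes V$. For some $j\ge1$, this factor is obtained from $M$ by replacing $M_{j-1}$ with a composition factor $L$ of $M_{j-1}\otimes V_{j-1}$. It has margin $N+1$, except possibly at $b_j$.

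Suppose that the margin fails there. By (H1), the highest weight of $L$ has a coordinate within $2N+1$ of $b_j$, so $b_j$ is not free for $L$. Let $u\ge1$ be least such that $b=b_j-uB$ is free. The $u$ numbers $b_j,b_j-B,\ldots,b+B$ are not free, so at least $u$ coordinates of the highest weight exceed $b$. Moving the cut to $b$ increases $t_j$ by $u$. It increases $|I_j|+|I_{j+1}|+\cdots$ by at least $u$, and leaves the corresponding sums for the other cuts unchanged. Hence the new datum is again of the first kind. In particular, $b\ge c_j-B(N+1)$, so \eqref{typ} holds and Lemma~\ref{move}(1) applies. It yields a module of margin $N+1$, and we pass to its composition factors.

\smallskip
{\it Step 2.} We convert each factor from Step 1. Choose $J\ge1$ with $I_j=\emptyset$ for $j\ge J$. For $j>J$, replace $b_j$ by $c_{j-1}+B(N+2)$; the margin at these cuts is $6N$. Then move the cuts $b_J,b_{J-1},\ldots,b_1$ in this order, passing to composition factors after each move.

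When $b_j$ is reached, the cuts $b_{j-1}$ and $b_j$ still have their original values. One of the $N+1$ numbers $c_{j-1}+Bs$, with $N+2\le s\le2N+2$, is free for $M_{j-1}$. By \eqref{size} and \eqref{typ}, Lemma~\ref{move}(1) moves $b_j$ to this number, with margin $6N$. By \eqref{size}, each intermediate system is a cut datum. The final one is of the second kind.
\end{proof}

\section{A vanishing theorem}

For a datum of the second kind we have $b_1\le B(3N+2)$. Hence, by \eqref{size}, an irreducible module $M$ of margin $N$ satisfies
\begin{equation}\label{deg}
\deg M_0+1<p.
\end{equation}

\begin{thm}\label{vanish}
Let $M$ be a $P$-module of margin $N+1$ for a cut datum of the second kind. Then, for all $r\ge0$,
$$\Ext^1_P(V^{\otimes r},M)\cong\Ext^1_G(V^{\otimes r},\Ind_P^GM)=0.$$
\end{thm}

\begin{proof}
The isomorphism is given by Lemma~\ref{Kempf}(2). We prove the vanishing by induction on $r$, for all data at once. We may assume that $M$ is irreducible and, by considering the scalar matrices, that it has degree $r$. If $r=0$, then $I=I_0$ and $M$ is trivial, so Lemma~\ref{small} applies.

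Let $r\ge1$ and $X=V^{\otimes(r-1)}$. Then $\Ext^1_P(V^{\otimes r},M)\cong\Ext^1_P(X,M\otimes V^*)$. The $P$-module $M\otimes V^*$ is filtered by the modules $M^{(j)}$, for nonempty $I_j$, obtained from $M$ by replacing $M_j$ with $M_j\otimes V_j^*$. We show that $\Ext^1_P(X,M^{(j)})=0$ for each $j$.

First let $j=0$, and write $M=M'\boxtimes M_0$ and $A=M_0\otimes V_0^*$. By \eqref{deg} and Lemma~\ref{small}, for all $d$,
$$\Ext^1_{\GL(V_0)}(V_0^{\otimes d},A)\cong\Ext^1_{\GL(V_0)}(V_0^{\otimes(d+1)},M_0)=0.$$
The module $M'\boxtimes A^\circ$ of Lemma~\ref{polpart} has margin $N+1$. So that lemma, with $Q_H=H$, and the induction hypothesis give $\Ext^1_P(X,M^{(0)})=0$.

Now let $j\ge1$, and let $\tilde M$ be a composition factor of $M^{(j)}$, with $j$th component $L$. It has margin $N$ at $b_j$ and margin $N+1$ at the other cuts. If it also has margin $N+1$ at $b_j$, the induction hypothesis applies. Otherwise $b_j$ is not free for $L$, by (H1). Let $u\ge1$ be least such that $b=b_j+uB$ is free. At least $u$ coordinates of the highest weight of $L$ are less than $b$. Moving the cut to $b$ therefore increases $s_j$ by $u$ and $|I_0|+\cdots+|I_{j-1}|$ by at least $u$. So the new datum is of the second kind. The entries of $L$ lie in $[l,h]=[b_j,b_{j+1}]$, and \eqref{size} gives
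$$[2l,\,b+h]\subseteq[(j-1)p+2B,\ c_{j-1}+c_j+2p/5]=[(j-1)p+2B,\ jp-p/10].$$
Thus Lemma~\ref{move}(2) applies and produces a module $\bar M$ of margin $N+1$. By Lemma~\ref{Kempf}(2) and the induction hypothesis,
$$\Ext^1_P(X,\tilde M)\cong\Ext^1_G(X,\Ind_P^G\tilde M)\cong\Ext^1_{\bar P}(X,\bar M)=0.\qedhere$$
\end{proof}

Proposition~\ref{filt} and Theorem~\ref{vanish} together give the following.

\begin{Cor}
For all $r$, we have $\Ext^1_G(V^{\otimes r},V^{\otimes r})=0$.
\end{Cor}

\section{The first fundamental theorem}

For a $G$-module $Y$, let $\sfF_r(Y)=\Hom_G(V^{\otimes r},Y)$, a right $F\fS_r$-module. Consider the map
$$\theta_Y:\sfF_{r-1}(Y)\otimes_{F\fS_{r-1}}F\fS_r\longrightarrow\sfF_r(Y\otimes V),\qquad g\otimes w\longmapsto(g\otimes1)w.$$
We control it by adjoining an even vector $v$. Put $V^+=V\oplus Fv$, $G^+=\GL(V^+)$ and $X^+=(V^+)^{\otimes r}$. Let $Q=(G\times\GL_1)\ltimes\Hom(V,Fv)$ be the stabilizer of $Fv$ in $G^+$. Write $Y_v$ for the $Q$-module $Y\boxtimes Fv$.

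\begin{Lemma}\label{exact}
There is an $\fS_r$-equivariant exact sequence
\begin{multline*}
0\to\Hom_Q(X^+,Y_v)\to\sfF_{r-1}(Y)\otimes_{F\fS_{r-1}}F\fS_r\xrightarrow{\ \theta_Y\ }\sfF_r(Y\otimes V)\\
\to\Ext^1_Q(X^+,Y_v)\to\Ext^1_G(V^{\otimes(r-1)},Y)\otimes_{F\fS_{r-1}}F\fS_r.
\end{multline*}
\end{Lemma}

\begin{proof}
Grade $X^+$ by its $\GL_1$-weights. Then $X^+_0=V^{\otimes r}$, and $X^+_1$ is a sum of $r$ copies of $V^{\otimes(r-1)}$, indexed by the position of $v$. The unipotent radical of $Q$ raises weights, and $Y_v$ has weight $1$. Hence $\Ext^i_Q(X^+_{\ge2},Y_v)=0$ for $i=0,1$, and so
$$\Ext^i_Q(X^+_{\ge1},Y_v)\cong\Ext^i_G(X^+_1,Y)\qquad(i=0,1).$$
Moreover, $\Hom_Q(X^+_0,Y_v)=0$. An extension of $X^+_0$ by $Y_v$ is the same as a $G$-map $V^*\otimes X^+_0\to Y$, namely the action of the Lie superalgebra of the radical. Thus $\Ext^1_Q(X^+_0,Y_v)\cong\sfF_r(Y\otimes V)$.

Now apply $\Hom_Q(-,Y_v)$ to $0\to X^+_{\ge1}\to X^+\to X^+_0\to0$. The connecting map is composition with the action $V^*\otimes X^+_0\to X^+_1$. This action is the sum of the contractions in the $r$ positions, so the connecting map is $\theta_Y$, up to sign.
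\end{proof}

\begin{Prop}\label{step}
Suppose that $\dim V\le N-1$. Let $Y=\Ind_P^GM$, where $M$ has margin $N+1$ for a datum of the second kind. Then $\Ext^1_Q(X^+,Y_v)=0$ for all $r$. In particular, $\theta_Y$ is surjective.
\end{Prop}

\begin{proof}
We may assume that $M=M'\boxtimes M_0$ is irreducible. Adjoin the index of $v$ to $I_0$. This gives a datum of the second kind for $V^+$, with lowest block $W=V_0\oplus Fv$. Let $P^+$ be its parabolic subgroup, let $Q_H$ be the stabilizer of $Fv$ in $H=\GL(W)$, and put $A=M_0\boxtimes Fv$. With $\tilde Q\subseteq P^+$ as in Lemma~\ref{polpart}, Lemma~\ref{Kempf}(2) gives
\begin{equation}\label{reduce}
\Ext^i_Q(X^+,Y_v)\cong\Ext^i_{\tilde Q}(X^+,M'\boxtimes A)\qquad(i=0,1).
\end{equation}

We check that $\Ext^1_{Q_H}(W^{\otimes d},A)=0$ for all $d$. Only $d=\deg M_0+1$ matters, and then $d<p$ by \eqref{deg}. The module $M_0$ is a summand of $V_0^{\otimes(d-1)}$ and $\Phi_d$ is surjective for $V_0$, so $\theta_{M_0}$ is surjective. The claim follows from Lemma~\ref{small} and Lemma~\ref{exact}, applied to $V_0$.

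By Lemma~\ref{Kempf}(1), each entry of $A^\circ$ is bounded above by $N+1$ or by an entry of $M_0$. Hence $M'\boxtimes A^\circ$ has margin $N+1$. Theorem~\ref{vanish} for $V^+$ and Lemma~\ref{polpart} now show that \eqref{reduce} vanishes for $i=1$.
\end{proof}

\begin{thm}\label{FFT}
Let $V$ have dimension $m|n$, and let $p>100(m+n+2)^3$. Then the map $\Phi_r:F\fS_r\to\End_{\GL(V)}(V^{\otimes r})$ is surjective for every $r$.
\end{thm}

\begin{proof}
Let $r\ge1$ and $Y=V^{\otimes(r-1)}$. Propositions~\ref{filt} and \ref{step} give $\Ext^1_Q(X^+,Y_v)=0$, so $\theta_Y$ is surjective by Lemma~\ref{exact}. Thus $\End_G(V^{\otimes r})$ is spanned by the maps $(g\otimes1)w$, with $g\in\End_G(V^{\otimes(r-1)})$ and $w\in\fS_r$. The theorem follows by induction on $r$.
\end{proof}

By adjunction, we obtain the usual formulation for mixed tensors.

\begin{Cor}
The $\GL(V)$-invariants in $V^{\otimes r}\otimes(V^*)^{\otimes r}$ are spanned by the complete contractions. For all $r,s$, the walled Brauer algebra maps onto $\End_{\GL(V)}(V^{\otimes r}\otimes(V^*)^{\otimes s})$.
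\end{Cor}

\begin{rem}\label{smallp}
Theorem~\ref{FFT} fails in small characteristic, as was discovered in \cite{CEKO}. For instance, let $n\ge1$, let $p\le m+1$ be odd, and put $r=m+(p-1)n+1$. Every basis tensor in $V^{\otimes r}$ repeats an even vector or contains some odd vector at least $p$ times. So the antisymmetrizer acts as zero. However, $r<(m+1)(n+1)$, so the centralizer has dimension $r!$ in characteristic zero, and hence at least $r!$ in characteristic $p$.
\end{rem}

\section{The second fundamental theorem}

Now let $V$ have dimension $m|n$, and let $\kappa$ be the rectangular partition with $m+1$ rows and $n+1$ columns. Since $|\kappa|<p$, it determines a central idempotent $e\in F\fS_{|\kappa|}$. As $\kappa$ is not a hook for $V$, this idempotent annihilates $V^{\otimes|\kappa|}$. For $r\ge|\kappa|$, we say that a right $F\fS_r$-module $E$ is {\it $e$-generated} if $E=EeF\fS_r$. This property is preserved by quotients and extensions.

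\begin{Lemma}\label{egen}
Let $r\ge|\kappa|$ and $Y=\Ind_P^GM$, where $M$ is irreducible of margin $6N$ for a datum of the second kind. Then $\Hom_Q(X^+,Y_v)$ is $e$-generated.
\end{Lemma}

\begin{proof}
Keep the notation of the proof of Proposition~\ref{step}. By \eqref{reduce} and Lemma~\ref{polpart}, the module in question is $\Hom_{P^+}(X^+,M'\boxtimes A^\circ)$. Here $M'\boxtimes A^\circ$ has margin $6N$, and $A^\circ$ is semisimple of degree $d<p$. So it suffices to treat $\Hom_{P^+}(X^+,M'\boxtimes S_\la W)$ for each summand $S_\la W$ of $A^\circ$.

Let $V_0$ have dimension $m_0|n_0$, and let $\kappa_0$ be the rectangle with $m_0+1$ rows and $n_0+1$ columns. By Lemma~\ref{exact} for $V_0$, we have $\Hom_H(W^{\otimes d},A^\circ)\cong\ker\theta_{M_0}$. Write $M_0=S_\nu V_0$. The source of the surjection $\theta_{M_0}$ is the sum of the Specht modules for the partitions obtained by adding a box to $\nu$. Its target is the sum over those which are hooks for $V_0$. Hence $\la$ is not a hook for $V_0$, that is, $\la\supseteq\kappa_0$. By the Littlewood--Richardson rule, $S_\la W$ is a summand of $S_\beta W\otimes S_{\kappa_0}W$ for some $\beta\subseteq\la$. The greatest entry of $S_\la W$ is $\la_1$ if $n_0=0$, and is $\max(\la_1,\la^t_1)$ otherwise. So the entries of $S_\beta W$ do not exceed it.

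Put $K=S_\kappa V^+$, and write $V^+=V'\oplus W$, where $V'$ has dimension $m'|n'$. Let $\alpha$ be the union of the first $m'$ rows and the first $n'$ columns of $\kappa$. It is the largest hook for $V'$ contained in $\kappa$, and $\kappa/\alpha$ has shape $\kappa_0$. By the branching rule, the part of $K$ of least degree in $W$ is $S_\alpha V'\boxtimes S_{\kappa_0}W$. This part is a $P^+$-quotient of $K$. Define the $P^+$-module
$$C=\big(M'\otimes(S_\alpha V')^*\big)\boxtimes S_\beta W.$$
Using the evaluation map of $S_\alpha V'$, we obtain a surjection
\begin{equation}\label{cover}
C\otimes K\longrightarrow M'\boxtimes S_\la W.
\end{equation}

For $\gamma\subseteq\kappa$, the entries of $S_\gamma V'$ and of $S_\gamma V^+$ lie in $[0,N]$. Thus every $C\otimes S_\gamma V^+$ has margin $5N$. In particular, so does the kernel of \eqref{cover}. Put $Z=\Ind_{P^+}^{G^+}C$. By Theorem~\ref{vanish}, the map \eqref{cover} induces a surjection
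$$\Hom_{G^+}(X^+,Z\otimes K)=\Hom_{P^+}(X^+,C\otimes K)\longrightarrow\Hom_{P^+}(X^+,M'\boxtimes S_\la W).$$

Since $\dim V^+=N-1$, Proposition~\ref{step} applies with $V^+$ in place of $V$ to each of the modules $Z\otimes S_\gamma V^+$. Apply it while building up $\kappa$ one box at a time. This shows that $\Hom_{G^+}(X^+,Z\otimes K)$ is generated over $F\fS_r$ by maps $g\otimes\pi$, where $\pi:(V^+)^{\otimes|\kappa|}\to K$ is a $G^+$-map. As $\pi e=\pi$, this module is $e$-generated. Hence so is its quotient.
\end{proof}

\begin{thm}\label{SFT}
Let $V$ have dimension $m|n$, and let $p>100(m+n+2)^3$. Then $\Phi_r$ is injective for $r<(m+1)(n+1)$. For all $r\ge(m+1)(n+1)$, its kernel is the two-sided ideal $F\fS_r\,e\,F\fS_r$.
\end{thm}

\begin{proof}
Put $J_r=\ker\Phi_r$. For $r<|\kappa|$, every partition of $r$ is a hook for $V$, so $J_r=0$ by semisimplicity. Let $r\ge|\kappa|$ and $Y=V^{\otimes(r-1)}$. By Theorem~\ref{FFT}, the source of $\theta_Y$ is $F\fS_r/J_{r-1}F\fS_r$. Hence, by Lemma~\ref{exact},
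$$J_r/J_{r-1}F\fS_r\cong\Hom_Q(X^+,Y_v).$$
By Proposition~\ref{step}, the filtration of $Y$ in Proposition~\ref{filt} induces a filtration of the right hand side whose factors are the modules of Lemma~\ref{egen}. So the right hand side is $e$-generated, and $J_r=J_{r-1}F\fS_r+J_reF\fS_r$. Induction gives $J_r\subseteq F\fS_r\,e\,F\fS_r$. The reverse inclusion holds because $e\in J_r$.
\end{proof}

\section{Quantum Schur superalgebras at roots of unity}

In this section $v$ is an indeterminate and $q=v^2$. Let $\mathcal H$ be the Hecke algebra of $\fS_r$ over $\mathbb Z[v,v^{-1}]$, and let $\mathfrak T=\mathfrak T(m|n,r)$ be the sum of signed $q$-permutation modules defined in \cite[\S5]{DR}. The quantum Schur superalgebra is $\mathcal S=\End_{\mathcal H}(\mathfrak T)$, which we regard as an algebra under composition. By \cite[Theorem~5.8]{DR}, it has a basis $\{\phi_A\}$ which remains a basis of $\mathcal S_R=\End_{\mathcal H_R}(\mathfrak T_R)$ after base change to a ring $R$. We use this only when $1+q$ is invertible in $R$. At $v=1$, the module $\mathfrak T$ becomes $V^{\otimes r}$ \cite[Proposition~8.3]{DR}, and $\mathcal S$ becomes the Schur superalgebra.

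Let $\mathcal O$ be the localization of $\mathbb Z[v,v^{-1}]$ at the maximal ideal $\mathfrak m=(p,v-1)$. The Hecke algebra of $\fS_{|\kappa|}$ over $\mathcal O$ is a product of matrix algebras, because $1+q+\cdots+q^{i-1}$ is a unit for $1\le i<p$. Let $e_q$ be its central idempotent for $\kappa$. Write $f^\la$ for the number of standard tableaux of shape $\la$.

\begin{thm}\label{quantum}
Let $p>100(m+n+2)^3$, and let $R$ be a commutative $\mathcal O$-algebra. For every $r$, the action of $\mathcal H_R$ maps it onto $\End_{\mathcal S_R}(\mathfrak T_R)$. The kernel is zero if $r<(m+1)(n+1)$, and is generated by $e_q$ otherwise. The $R$-module $\End_{\mathcal S_R}(\mathfrak T_R)$ is free of rank
$$\sum_{\la\vdash r,\ \la_{m+1}\le n}(f^\la)^2.$$
This applies, in particular, to every field of characteristic $p$ with $q=1$, and to $\mathbb C$ with $q$ a root of unity of order a power of $p$.
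\end{thm}

\begin{proof}
Consider the complex of finitely generated free $\mathcal O$-modules
$$\mathcal H_{\mathcal O}\xrightarrow{\ a\ }\End_{\mathcal O}(\mathfrak T_{\mathcal O})\xrightarrow{\ b\ }\bigoplus_A\End_{\mathcal O}(\mathfrak T_{\mathcal O}),\qquad b(f)=(f\phi_A-\phi_Af)_A.$$
By Theorem~\ref{FFT}, its reduction modulo $\mathfrak m$ is exact in the middle. The ranks of $a$ and $b$ cannot increase on reduction, and their generic ranks add up to at most the rank of the middle term. So neither rank drops. As $\mathcal O$ is a local domain, the kernels and images of $a$ and $b$ are free direct summands. Hence the complex is exact in the middle after every base change. This proves surjectivity and freeness.

The rank may be computed over $\mathbb Q(v)$. There $\mathfrak T$ contains precisely the irreducible modules indexed by the hooks \cite[\S\S7--8]{DR}, which gives the formula and shows that $e_q\in\ker a$. The assertion on the kernel now follows from Theorem~\ref{SFT} and Nakayama's lemma.

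Finally, a root of unity $q$ of order $p^s$ has a square root $\zeta$ of the same order. The substitution $v\mapsto\zeta$ extends to $\mathcal O$, since it sends elements outside $\mathfrak m$ to elements outside the prime $(p,\zeta-1)$ of $\mathbb Z[\zeta]$.
\end{proof}

\begin{rem}
The bound on $p$ is far from optimal. We expect Theorems~\ref{FFT} and \ref{SFT} to hold as soon as $p>m+n+1$, but our argument does not reach this range. We also do not treat roots of unity whose order is not a prime power. That would require quantum versions of the results of \S\S2--3 for all orders of the even and odd basis vectors.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BR} A. Berele and A. Regev, {\it Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. {\bf64} (1987), 118--175.
\bibitem{Br} J. Brundan, {\it Modular representations of the supergroup $Q(n)$, II}, Pacific J. Math. {\bf224} (2006), 65--90.
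\bibitem{BK} J. Brundan and J. Kujawa, {\it A new proof of the Mullineux conjecture}, J. Algebraic Combin. {\bf18} (2003), 13--39.
\bibitem{Co} K. Coulembier, {\it Inductive systems of the symmetric group, polynomial functors and tensor categories}, arXiv:2406.00892.
\bibitem{CEKO} K. Coulembier, P. Etingof, A. Kleshchev and V. Ostrik, {\it Super invariant theory in positive characteristic}, Eur. J. Math. {\bf9} (2023).
\bibitem{DP} C. De Concini and C. Procesi, {\it A characteristic free approach to invariant theory}, Adv. Math. {\bf21} (1976), 330--354.
\bibitem{Dl} V. Dlab, {\it Properly stratified algebras}, C. R. Acad. Sci. Paris S\'er. I {\bf331} (2000), 191--196.
\bibitem{Do1} S. Donkin, {\it On tilting modules for algebraic groups}, Math. Z. {\bf212} (1993), 39--60.
\bibitem{Do2} S. Donkin, {\it Symmetric and exterior powers, linear source modules and representations of Schur superalgebras}, Proc. London Math. Soc. {\bf83} (2001), 647--680.
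\bibitem{DGW} J. Du, H. Gu and J. Wang, {\it Irreducible representations of $q$-Schur superalgebras at a root of unity}, arXiv:1301.0161.
\bibitem{DLZ} J. Du, Y. Lin and Z. Zhou, {\it Polynomial super representations of the hyperalgebra of $\mathfrak{gl}_{m|n}$ at roots of unity}, arXiv:1804.02126.
\bibitem{DPS} J. Du, B. Parshall and L. Scott, {\it Quantum Weyl reciprocity and tilting modules}, Comm. Math. Phys. {\bf195} (1998), 321--352.
\bibitem{DR} J. Du and H. Rui, {\it Quantum Schur superalgebras and Kazhdan--Lusztig combinatorics}, J. Pure Appl. Algebra {\bf215} (2011), 2715--2737.
\bibitem{Ja} J. C. Jantzen, {\it Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{Ka} V. G. Kac, {\it Characters of typical representations of classical Lie superalgebras}, Comm. Algebra {\bf5} (1977), 889--897.
\bibitem{Ku} J. Kujawa, {\it Crystal structures arising from representations of $GL(m|n)$}, Represent. Theory {\bf10} (2006), 49--85.
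\bibitem{MT} A. Masuoka and Y. Takahashi, {\it Geometric construction of quotients $G/H$ in supersymmetry}, Transform. Groups {\bf26} (2021), 347--375.
\bibitem{Mi} H. Mitsuhashi, {\it Schur--Weyl reciprocity between the quantum superalgebra and the Iwahori--Hecke algebra}, Algebr. Represent. Theory {\bf9} (2006), 309--322.
\bibitem{Se} A. N. Sergeev, {\it The tensor algebra of the identity representation as a module over the Lie superalgebras $GL(n,m)$ and $Q(n)$}, Math. USSR Sbornik {\bf51} (1985), 419--427.
\end{thebibliography}
\end{document}
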